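\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\one}{\mathbf{1}}

\title{{\bf Deterministic Double Greedy by Sorting and Cutting}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buchbinder and Feldman proved that unconstrained maximization of a non-negative submodular function has a deterministic $1/2$-approximation algorithm using $O(n^2)$ value queries. Their algorithm runs double greedy on an explicit distribution of states, and keeps this distribution small by solving a linear program for every element.

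We give a simpler proof of their theorem. For every element, we sort the states by the ratio of their two marginal gains and cut the sorted list at the point where the two possible losses are equal. The states before the cut accept the element, and the others reject it. At most one state is split, and the approximation ratio follows from $\lambda + 1/\lambda \geq 2$, where $\lambda$ is the ratio at the cut. The proof uses no linear programming or linear algebra, and does not go through the randomized algorithm.
\end{abstract}

\section{Introduction}

Unconstrained submodular maximization is a basic test case for the power of randomness in approximation algorithms. A function $f\colon 2^\cN \to \mathbb{R}$ on a ground set $\cN$ of $n$ elements is \emph{submodular} if
\[
	f(A \cup \{u\}) - f(A) \geq f(B \cup \{u\}) - f(B)
	\qquad \text{whenever } A \subseteq B \subseteq \cN \setminus \{u\}.
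\]
The task is to find a set of large value for a non-negative submodular $f$, which is available only through an oracle that evaluates it on any given set. Max-Cut and Max-DiCut are special cases.

The best ratio attainable with polynomially many queries is $1/2$~\cite{FMV11}. It was first attained by the randomized double greedy algorithm of Buchbinder, Feldman, Naor and Schwartz~\cite{BFNS15}. Buchbinder and Feldman~\cite{BF18} then attained it deterministically, by storing a probability distribution over the states of double greedy. The difficulty in this approach is that every state may need to branch on every element. The earlier proofs therefore have two stages. They first check that the branching probabilities of~\cite{BFNS15} satisfy a system of linear inequalities, and then pass to another solution of this system in which few states branch. We show that one explicit rule can replace both stages.

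\subsection{Our results}

We give a new proof of the following theorem, the main result of~\cite{BF18}.

\begin{theorem}[{\cite[Theorem~1.1]{BF18}}] \label{thm:main}
Unconstrained maximization of a non-negative submodular function admits a deterministic $1/2$-approximation algorithm that makes $O(n^2)$ value queries.
\end{theorem}

The idea is as follows. A state of double greedy gains some amount $a$ by accepting the current element, and some amount $b$ by rejecting it. The only hard case is $a, b > 0$. In this case a wrong acceptance costs at most $b$ and a wrong rejection costs at most $a$, where ``wrong'' means contrary to a fixed optimal solution. We sort such states by $a/b$ and let a prefix accept, choosing the prefix so that wrong acceptances and wrong rejections have the same total cost $L$. Only one of the two decisions is wrong, so we lose at most $L$. If $\lambda$ is the value of $a/b$ at the cut, then the prefix gains at least $\lambda L$ and the suffix gains at least $L/\lambda$. The gain is thus at least twice the loss, which is what a $1/2$-approximation requires.

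Section~\ref{sec:usm} gives the full proof, using nothing beyond the definition of submodularity. The algorithm stores at most $n + 1$ states and makes at most $n^2 + n + 2$ queries. The same proof also gives the known unbalanced guarantee of double greedy (Section~\ref{sec:unbalanced}). We do not treat the second result of~\cite{BF18}, which concerns a cardinality constraint.

\subsection{Previous Results}

Feige, Mirrokni and Vondr\'{a}k~\cite{FMV11} gave a deterministic $(1/3 - \varepsilon)$-approximation, and showed that a ratio of $1/2 + \varepsilon$ requires exponentially many queries. The deterministic ratio was raised to $1/3$ in~\cite{BFNS15}, to $2/5 - \varepsilon$ by Dobzinski and Mor~\cite{DM15}, and to $1/2$ in~\cite{BF18}.

We know of three earlier ways to choose the update behind Theorem~\ref{thm:main}. The main text of~\cite{BF18} takes an extreme point of a linear program, which splits at most two states. Chen, Lin, Sun and Zhang~\cite[Section~3.3]{CLSZ26} start from the probabilities of~\cite{BFNS15} and move along null directions of two constraints until at most two states are split. The closest to our rule is Claim~A.1 of~\cite{BF18}. It turns one constraint of the linear program into an objective, and obtains a fractional knapsack problem whose values and sizes may be negative. This problem is solved by a density rule that scans two sorted lists in parallel and splits at most one state. Sorting and a single split therefore already appear in~\cite{BF18}. However, the correctness of that update rests on the optimality of the density rule and on the feasibility of the linear program, which is proved by substituting the probabilities of~\cite{BFNS15}. Our contribution is to place the cut by a balance equation, whose solution can be verified directly. This makes the program, its feasibility proof and the sparsification step unnecessary.

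The remaining ingredients are borrowed. The states $(X, Y)$, the hybrid set $(\OPT \cup X) \cap Y$ and the accounting of gains against losses come from~\cite{BFNS15}, whose probabilities equalize the two losses within each single state. Storing a small weighted family of states is the idea of~\cite{BF18}. Sorting goods by the ratio of two valuations and dividing at most one of them is familiar from the Adjusted Winner procedure of Brams and Taylor~\cite{BT96}. That procedure equalizes the values the two sides receive, while our rule equalizes the values they give up.

\section{Additional Notation}

We abbreviate $S \cup \{u\}$ to $S + u$ and $S \setminus \{u\}$ to $S - u$. The indicator of a condition $E$ is $\one[E]$, and $\OPT$ is a fixed set maximizing $f$.

Our algorithm keeps a list $\cD$ of \emph{entries} $(p_j, X_j, Y_j)$, each consisting of a weight $p_j > 0$ and two sets $X_j \subseteq Y_j$. An entry \emph{accepts} an element $u$ by replacing $X_j$ with $X_j + u$, and \emph{rejects} it by replacing $Y_j$ with $Y_j - u$. To \emph{split} an entry is to replace it with two adjacent copies whose weights are positive and add up to the original weight.

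\section{Unconstrained Submodular Maximization} \label{sec:usm}

Algorithm~\ref{alg:main} is the algorithm promised by Theorem~\ref{thm:main}.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textsf{Sort and Cut}$(f)$} \label{alg:main}
Let $\cD$ consist of the single entry $(1, \varnothing, \cN)$.\;
\For{each element $u \in \cN$, in any order}
{
	For every entry, let $a_j = f(X_j + u) - f(X_j)$ and $b_j = f(Y_j - u) - f(Y_j)$.\;
	Call an entry \emph{contested} if $a_j > 0$ and $b_j > 0$. Sort the contested entries by non-increasing $a_j / b_j$.\;
	Splitting at most one entry, cut the sorted list into a prefix $P$ and a suffix $Q$ with \label{line:cut}
	\begin{equation} \label{eq:balance}
		\sum_{j \in P} p_j b_j = \sum_{j \in Q} p_j a_j \enspace.
	\end{equation}\\
	The entries of $P$ accept $u$, and the entries of $Q$ reject it.\;
	Every uncontested entry accepts $u$ if $b_j \leq 0$, and rejects it otherwise.\;
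}
\Return{a set $X_j$ of maximum value.}
\end{algorithm}

We first check that the algorithm is well defined and that its list stays short.

\begin{observation} \label{obs:basic}
The cut of Line~\ref{line:cut} always exists. After $i$ iterations, $\cD$ has at most $i + 1$ entries, their weights add up to $1$, and in each of them $X_j \subseteq Y_j$ and $Y_j \setminus X_j$ is the set of unprocessed elements.
\end{observation}

\begin{proof}
Slide the cut through the sorted list, transferring the weight of each entry continuously from $Q$ to $P$. The left side of~\eqref{eq:balance} rises continuously from $0$ and the right side falls continuously to $0$, so they meet. (With no contested entries, both sides are $0$.) The rest holds because an iteration splits at most one entry, and every entry either accepts or rejects $u$.
\end{proof}

\noindent\textbf{Remark:} The cut is found by one scan of the sorted list. Appendix~\ref{app:time} gives the formula and the resulting running time.

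\medskip

For the analysis, give every entry the \emph{potential}
\[
	\Phi_j = f(X_j) + f(Y_j) + 2 f(Z_j) \enspace,
	\qquad \text{where } Z_j = (\OPT \cup X_j) \cap Y_j \enspace.
\]

\begin{lemma} \label{lem:main}
No iteration of Algorithm~\ref{alg:main} decreases $\sum_j p_j \Phi_j$.
\end{lemma}

\begin{proof}
Consider the iteration of an element $u$. Splitting does not affect the sum, so we may assume that the split has already been made. Let $c_j = f(Z_j + u) - f(Z_j - u)$. Since $X_j \subseteq Z_j - u \subseteq Y_j - u$, submodularity gives
\begin{equation} \label{eq:sandwich}
	-b_j \leq c_j \leq a_j \enspace.
\end{equation}
The set $Z_j$ contains $u$ exactly when $\OPT$ does. It becomes $Z_j + u$ if the entry accepts, and $Z_j - u$ if it rejects. Hence $\Phi_j$ changes by
\begin{equation} \label{eq:change}
	\Delta_j =
	\begin{cases}
		a_j + 2c_j \cdot \one[u \notin \OPT] & \text{if the entry accepts $u$}, \\
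		b_j - 2c_j \cdot \one[u \in \OPT] & \text{if the entry rejects $u$}.
	\end{cases}
\end{equation}
Every uncontested entry has $\Delta_j \geq 0$. Indeed, by~\eqref{eq:sandwich}, if it accepts then $a_j \geq c_j \geq -b_j \geq 0$, and if it rejects then $c_j \leq a_j \leq 0 < b_j$.

Suppose there are contested entries, and let $L$ be the common value of the two sides of~\eqref{eq:balance}. Because these entries are sorted, there is $\lambda > 0$ such that $a_j \geq \lambda b_j$ on $P$ and $b_j \geq a_j / \lambda$ on $Q$. By~\eqref{eq:sandwich} and~\eqref{eq:change},
\begin{align*}
	\sum_{j \in P \cup Q} p_j \Delta_j
	&\geq
	\bigl(\lambda - 2 \cdot \one[u \notin \OPT]\bigr) \sum_{j \in P} p_j b_j
	+ \bigl(1/\lambda - 2 \cdot \one[u \in \OPT]\bigr) \sum_{j \in Q} p_j a_j \\
	&= (\lambda + 1/\lambda - 2) \cdot L \geq 0 \enspace. \qedhere
\end{align*}
\end{proof}

Theorem~\ref{thm:main} is a consequence of the following statement, since $f$ is non-negative.

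\begin{theorem} \label{thm:algorithm}
Algorithm~\ref{alg:main} makes at most $n^2 + n + 2$ value queries, and its output $S$ satisfies
\[
	f(S) \geq \frac{f(\OPT)}{2} + \frac{f(\varnothing) + f(\cN)}{4} \enspace.
\]
\end{theorem}

\begin{proof}
Initially $\sum_j p_j \Phi_j = f(\varnothing) + f(\cN) + 2f(\OPT)$. At the end $X_j = Y_j = Z_j$ in every entry, so $\sum_j p_j \Phi_j = 4\sum_j p_j f(X_j) \leq 4f(S)$. The inequality now follows from Lemma~\ref{lem:main}.

For the query bound, store $f(X_j)$ and $f(Y_j)$ with each entry. The initial entry costs two queries. Iteration $i$ begins with at most $i$ entries and needs two new values for each of them. The total is at most $2 + \sum_{i=1}^n 2i = n^2 + n + 2$.
\end{proof}

\subsection{An Unbalanced Guarantee} \label{sec:unbalanced}

Randomized double greedy has a more general guarantee, shown by Mualem and Feldman~\cite{MF22} using observations of Qi~\cite{Qi22} and others; see~\cite[Section~2.1]{BF24}. Chen et al.~\cite{CLSZ26} use a deterministic version that receives the imbalance parameter as an input. Algorithm~\ref{alg:main}, unchanged, meets the guarantee for all values of this parameter at once.

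\begin{claim}
For every $r > 0$, the output $S$ of Algorithm~\ref{alg:main} satisfies
\[
	f(S) \geq \frac{2r \cdot f(\OPT) + f(\varnothing) + r^2 \cdot f(\cN)}{(r + 1)^2} \enspace.
\]
\end{claim}

\begin{proof}
Use the potential $\Phi_j = f(X_j)/r + r f(Y_j) + 2f(Z_j)$. The leading terms $a_j$ and $b_j$ of~\eqref{eq:change} become $a_j / r$ and $r b_j$. Uncontested entries still have $\Delta_j \geq 0$, and the contested ones contribute at least $(\lambda / r + r / \lambda - 2) \cdot L \geq 0$. Comparing the final and initial potentials gives $(1/r + r + 2) f(S) \geq f(\varnothing)/r + r f(\cN) + 2f(\OPT)$. Multiplying by $r/(r+1)^2$ completes the proof.
\end{proof}

\section{Conclusions}

Randomized double greedy equalizes its two possible losses inside every state. It is enough to equalize them in total, and once the states are sorted this takes a single split. Our rule relies on each element having only two options. It would be interesting to find an equally direct rule for the cardinality constraint studied in~\cite{BF18}, where each step chooses among many elements. Our algorithm also keeps the quadratic query bound of~\cite{BF18}, and we do not know whether a deterministic algorithm can reach exactly $1/2$ with $O(n)$ queries.

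\appendix

\section{Running Time} \label{app:time}

\begin{claim}
Algorithm~\ref{alg:main} can be implemented with $O(n^2 \log n)$ arithmetic operations and comparisons. If the values of $f$ are $B$-bit non-negative integers, then all the weights are rationals of $O(nB)$ bits.
\end{claim}

\begin{proof}
Number the contested entries $1, \dotsc, m$ in sorted order, where $m \geq 1$, and let $T = \sum_{j=1}^m p_j a_j$. Equation~\eqref{eq:balance} is equivalent to $\sum_{j \in P} p_j (a_j + b_j) = T$. Let $k$ be the first index with $\sum_{j \leq k} p_j (a_j + b_j) \geq T$. Then $P$ consists of the entries before $k$, together with a part of entry $k$ of weight
\[
	\frac{T - \sum_{j < k} p_j (a_j + b_j)}{a_k + b_k} \in (0, p_k] \enspace.
\]
An iteration therefore takes one sort and $O(n)$ further operations. For integer values, the formula shows that an iteration multiplies a common denominator of the weights by $a_k + b_k < 2^{B+1}$. The weights lie in $(0, 1]$, so their numerators are bounded by this denominator.
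\end{proof}

\end{document}
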